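\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\partial}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title{Plane waves and the wave trace of a Birkhoff billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vig's explicit form of the Marvizi--Melrose formula for the wave trace of a smooth, strictly convex planar domain near the lengths of orbits of rotation number $1/j$. To each link of an orbit we attach a superposition of plane waves, which solves the wave equation exactly. Stationary phase in one variable matches consecutive waves on the boundary and yields both the principal symbol and the Maslov factor. No calculus of Fourier integral operators and no classification of orbits between interior points is needed. The constant in front of the formula differs from the one originally stated, and we compare it with the classical formula for the disk. The same waves also give Vig's Hadamard--Riesz type parametrix in the interior.
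\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent The aim of this paper is to give a simple proof of the wave trace formula in \cite{Vig}. Throughout, $\Omega\subset\R^2$ is a bounded convex domain whose boundary is smooth, has length $\ell$ and has curvature $\kappa>0$. We write $\lambda_n^2$ for the Dirichlet eigenvalues of $-\Delta$ and $E(t)=\cos t\sqrt{-\Delta}$, so that $\Tr E(t)=\sum_n\cos t\lambda_n$. We fix an origin in $\Omega$, and let $X(q)$ and $N(q)$ be the position vector and the outward unit normal at $q\in\d\Omega$.

If $j$ is large and $q,q'\in\d\Omega$ are close, exactly one billiard orbit with $j$ links goes from $q$ to $q'$ while turning once counterclockwise around the boundary (Lemma \ref{loops}). Let $\Psi_j(q,q')$ be its length, and let $\omega_{j,1}(q,q')$ and $\omega_{j,2}(q,q')$ be the angles it makes with $\d\Omega$ at $q$ and at $q'$. For $q=q'$ we call this orbit a \emph{$j$-loop}, and we set
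\[
t_j=\min_q\Psi_j(q,q),\qquad T_j=\max_q\Psi_j(q,q).
\]
Let $\Gamma(m,n)$ be the set of periodic orbits with $n$ links and winding number $m$, oriented so that $m\le n/2$. The \emph{noncoincidence condition} of Marvizi and Melrose asks for an $\epsilon_0>0$ such that
\begin{equation}\label{NCC}
\text{no orbit in $\Gamma(m,n)$ with $m\ge2$ has length in $(\ell-\epsilon_0,\ell)$.}
\end{equation}

\begin{theo}\label{main}
Suppose that $\Omega$ satisfies \eqref{NCC}. There is $j_0=j_0(\Omega)$ such that for every $j\ge j_0$, in a neighborhood of $[t_j,T_j]$,
\begin{equation}\label{formula}
\Tr E(t)=\frac1{(2\pi)^{3/2}}\Re\left\{(-i)^je^{-i\pi/4}\int_{\d\Omega}\int_0^\infty e^{i\xi(t-\Psi_j(q,q))}a^j(q,\xi)\,d\xi\,dq\right\}+C^\infty .
\end{equation}
Here $a^j$ is a classical elliptic symbol of order $1/2$ with principal part
\[
a^j_0(q,\xi)=4\,\xi^{1/2}\sin\omega_{j,1}(q,q)\,\sin^{1/2}\omega_{j,2}(q,q)\left|\frac{\d\omega_{j,1}}{\d q'}(q,q)\right|^{1/2}X(q)\cdot N(q),
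\]
where $\d/\d q'$ is the arclength derivative.
\end{theo}

\begin{rema}\label{constant}
This is Theorem 1.3 of \cite{Vig}, with the same hypotheses, phase, principal symbol and remainder. In particular, the periodic orbits may be arbitrarily degenerate. One correction is necessary: the constant $(2\pi)^{-3/2}(-i)^je^{-i\pi/4}$ is printed there as $(-1)^je^{i\pi/4}$. Besides the power of $2\pi$, the reason for the difference is that the rays leaving $q$ touch a caustic on every link after the first, and each contact shifts the phase by $\pi/2$. The printed constant already fails for the disk; see Section \ref{check}.
\end{rema}

\begin{rema}\label{caustic}
Suppose that every $j$-loop is periodic, as happens in an ellipse. Then $\omega_{j,1}(q,q)=\omega_{j,2}(q,q)$, and $\Psi_j(q,q)$ is a constant $L$ by \eqref{gen}. Integrating in $\xi$ shows that the leading singularity of \eqref{formula} is
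\[
\frac{1}{\pi\sqrt2}\Re\left\{(-i)^{j-1}(t-L+i0)^{-3/2}\right\}\int_{\d\Omega}\sin^{3/2}\omega_{j,1}\left|\frac{\d\omega_{j,1}}{\d q'}\right|^{1/2}X\cdot N\,dq .
\]
\end{rema}

\noindent In \cite{Vig} the trace formula is deduced from a parametrix for the kernel $E(t,x,y)$ at interior points. We do not need that parametrix, but our method recovers it as well. Below, $v^\perp$ denotes the rotation of a vector $v$ by $+\pi/2$.

\begin{theo}\label{interior}
For $j$ large, there is a neighborhood $U_j\subset\Omega\times\Omega$ of the diagonal of the boundary such that, for $(x,y)\in U_j$, exactly eight billiard paths go from $y$ to $x$ with $j$ reflections and approximately one rotation. Their lengths $\Psi_j^k(x,y)$, $1\le k\le8$, are smooth. As $x$ and $y$ tend to a common boundary point, the $k$th path tends to a loop with $n_k\in\{j-1,j,j+1\}$ links. Microlocally near the $k$th path,
\[
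E(t,x,y)=\frac{(-1)^j}{(2\pi)^{3/2}}\Re\left\{i^{\,n_k-1}e^{i\pi/4}\int_0^\infty e^{i\xi(t-\Psi_j^k(x,y))}b_j^k(x,y,\xi)\,d\xi\right\},
\]
where $b_j^k$ is a classical elliptic symbol of order $1/2$ with principal part
\[
\xi^{1/2}\left|(\nabla_x\Psi_j^k)^\perp\cdot(\nabla_x\nabla_y\Psi_j^k)(\nabla_y\Psi_j^k)^\perp\right|^{1/2}.
\]
\end{theo}

\begin{rema}
In boundary normal coordinates $x=(\mu,\varphi)$, $y=(\nu,\theta)$, the quantity between the bars is, up to sign, the four term expression in \cite[Theorem 1.1]{Vig} divided by $(1-\mu\kappa(\varphi))(1-\nu\kappa(\theta))$. The sum over $k$ therefore gives that theorem with two corrections: this product replaces $(1-\mu\kappa(\varphi))^2$, and the factor $(2\pi)^{-3/2}i^{\,n_k-1}$ is inserted.
\end{rema}

\subsection{Schematic outline}
Section \ref{background} discusses earlier work and states the propagation of singularities theorem. Section \ref{billiards} derives all the dynamical facts we need from Lazutkin's normal form. Section \ref{parametrix} is the core of the proof. There we follow the wave emitted by a boundary point, using one superposition of plane waves for each link. Such a superposition is defined on the whole plane, so the caustics inside $\Omega$ never have to be examined. In Section \ref{trace}, Rellich's identity converts the normal derivative of this wave into $\Tr E(t)$, which proves Theorem \ref{main}. The last two sections are not used in that proof: Section \ref{inside} proves Theorem \ref{interior}, and Section \ref{check} tests the constant on the disk.

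\section{Background}\label{background}

\noindent An oscillatory integral with phase $\xi(t-\Psi_j(q,q))$ for the wave trace was found by Marvizi and Melrose \cite{MM}; see also Popov \cite{Popov}. Hezari and Zelditch \cite[Section 5]{HZ22} gave another proof, based on Green's identity, and showed that for nearly circular domains the formula holds for all $j\ge2$. These treatments describe the reflected waves by Fourier integral operators, following Chazarain \cite{Ch}. Vig \cite{Vig} obtained the explicit symbol. He classifies the eight orbits joining two interior points, transfers to each of them the half density symbol of Chazarain's parametrix computed in \cite{HZ12}, and then lets both points tend to the boundary. A different approach, through layer potentials, is due to Balian and Bloch \cite{BB}. It was adapted to nearly degenerate orbits by Kaloshin, Koval and Vig \cite{KKV}. It leads to integrals over $(\d\Omega)^j$ whose diagonal singularities must be regularized.

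Several of our ingredients are borrowed. The reduction of the trace to the boundary with the weight $X\cdot N$ is Rellich's identity \cite{Rellich}. It was used for this purpose by Eswarathasan, Polterovich and Toth \cite{EPT}, and in \cite{HZ22,Vig}. The boundary kernel below is the one studied in \cite{Zel,HZ12}. The use of Lazutkin coordinates to construct loops follows \cite{Vig}, and the expansion of their lengths goes back to \cite{MM}. The phase shift at a caustic and the representation of a wave near a caustic by plane waves are classical \cite{KR,Ludwig}, and plane waves have long been used to quantize billiards in the physics literature \cite{DS}. What we add is the observation that one such wave per link gives a complete parametrix, with every constant visible.

We use stationary phase, elementary properties of pseudodifferential operators and wave front sets \cite{H1,H3}, and two standard facts about the mixed problem, which also underlie the earlier proofs. The first is regularity: a solution of $(\d_t^2-\Delta)u=0$ that is smooth for $t\ll0$ and has smooth Dirichlet data for $t<T$ is smooth up to the boundary for $t<T$ \cite[Section 24.1]{H3}. To state the second, take $f$ on $\R\times\d\Omega$ vanishing for $t\ll0$, and let $u$ be the solution with boundary value $f$ that vanishes for $t\ll0$. Put
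\[
\Lambda f(t,q')=\d_Nu(t,q')=\int_\R\int_{\d\Omega}K(t-t',q,q')f(t',q)\,dq\,dt' .
\]
We use a counterclockwise arclength parameter, $q=X(s)$ and $q'=X(s')$. The angle $\omega\in[0,\pi]$ of a trajectory at the boundary is defined so that $\cos\omega$ is the component of its unit velocity along $X'$.

\begin{theo}[Propagation of singularities; \cite{AM,MS}, {\cite[Chapter XXIV]{H3}}]\label{propagation}
Every point of $\WF(K)$ with $t>0$ has the form
\begin{equation}\label{covector}
(t,s,s';\ \tau,\ \tau\cos\omega_1,\ -\tau\cos\omega_2),\qquad\tau\ne0,
\end{equation}
where some trajectory of length $t$ leaves $X(s)$ at angle $\omega_1$ and arrives at $X(s')$ at angle $\omega_2$. The trajectory is either a billiard orbit or a path gliding along $\d\Omega$ in one direction.
\end{theo}

\noindent The theorem is usually phrased for solutions: $\WF(\Lambda f)$ lies in the union of $\WF(f)$ and its forward flow-out. The form above follows by placing pseudodifferential cutoffs on both sides of $\Lambda$, because an operator that sends all compactly supported distributions to smooth functions has a smooth kernel. Time invariance makes the two time frequencies equal. Covectors with $\tau=0$ are elliptic, and a cutoff on one side removes them.

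\section{Billiards}\label{billiards}

\noindent Let $\beta$ be the billiard map, lifted to $\R\times[0,\pi]$ so that $\beta(s,0)=(s,0)$, and write $(s_m,\alpha_m)=\beta^m(s,\alpha)$. Set
\[
\mathcal L=\int_0^\ell\kappa^{2/3}ds,\qquad z=\frac1{\mathcal L}\int_0^s\kappa^{2/3},\qquad w=\frac{4}{\mathcal L}\,\kappa(s)^{-1/3}\sin\frac\alpha2 .
\]
Lazutkin \cite{Laz} showed that near $w=0$,
\begin{equation}\label{lazutkin}
\beta^{\pm1}(z,w)=\bigl(z\pm w+w^3f_\pm(z,w),\ w+w^4g_\pm(z,w)\bigr),
\end{equation}
with $f_\pm,g_\pm$ smooth and $1$-periodic in $z$.

\begin{lemm}\label{loops}
The following hold for all $j\ge j_1(\Omega)$, with constants depending only on $\Omega$.
\begin{enumerate}
\item[(a)] If $|s'-s-\ell|\le\ell/2$, exactly one $\alpha$ satisfies $s_j(s,\alpha)=s'$, and it is smooth in $(s,s')$. Along this orbit, for $1\le m\le j+1$, we have $\d_\alpha s_m>0$, and the angles and the lengths of the links are comparable to $1/j$.
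\item[(b)] $\Psi_j(q,q)=\ell-\mathcal L^3/(24j^2)+O(j^{-4})$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $Y=jw$ and fix a constant $C\ge3$. On the strip $0\le Y\le C+1$, the maps $\beta^{\pm1}$ are $O(j^{-3})$ close in $C^1$ to the shears $(z,Y)\mapsto(z\pm Y/j,Y)$, by \eqref{lazutkin}. These shears are linear, with norm at most $1+1/j$. Composing at most $j+1$ of the maps therefore gives
\begin{equation}\label{shear}
\beta^m(z,Y)=(z+mY/j,\ Y)+O(|m|j^{-3})\quad\text{in $C^1$, for $0\le Y\le C$ and $|m|\le j+1$.}
\end{equation}

(a) The tangent to $\d\Omega$ turns by $\alpha_{m-1}+\alpha_m$ along the arc $[s_{m-1},s_m]$. If $s_j-s\le3\ell/2$, one of the first $j$ arcs has length $O(1/j)$, so some $\alpha_m$ is $O(1/j)$. By \eqref{shear} the orbit then starts in $Y\le C$, provided that $C=C(\Omega)$ is large. In this region \eqref{shear} gives $\d_Yz_m>0$ for $m\ge1$, and $z_j-z$ increases from $0$ to more than $2$ as $Y$ goes from $0$ to $C$. This proves existence, uniqueness and smoothness. As $z_j-z$ is bounded below, every $Y_m$ is comparable to $1$, which gives the sizes of the angles and links.

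(b) For a loop $z_j=z+1$, so every $Y_m$ is $1+O(j^{-2})$ and $z_m-z_{m-1}=1/j+O(j^{-3})$. Let the $m$th arc have length $d$, and curvature $\kappa$ at its midpoint. Taylor expansion about the midpoint shows that
\[
\mathcal L\,(z_m-z_{m-1})=\kappa^{2/3}d+O(d^3),\qquad |X(s_m)-X(s_{m-1})|=d-\kappa^2d^3/24+O(d^5).
\]
Each link is thus shorter than its arc by $\mathcal L^3/(24j^3)+O(j^{-5})$. Now sum over the $j$ links.
\end{proof}

\noindent Part (a) defines $\Psi_j$, $\omega_{j,1}=\alpha$ and $\omega_{j,2}=\alpha_j$. The first variation formula reads
\begin{equation}\label{gen}
\d_s\Psi_j=-\cos\omega_{j,1},\qquad\d_{s'}\Psi_j=\cos\omega_{j,2}.
\end{equation}

\begin{lemm}\label{isolated}
Assume \eqref{NCC}. For $j\ge j_0(\Omega)$ and every sufficiently small open interval $I\supset[t_j,T_j]$, we have $I\subset(0,\ell)$, and each periodic orbit with length in $I$ is a $j$-loop or the reverse of one.
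\end{lemm}

\begin{proof}
By Lemma \ref{loops}(b), for large $n$ the intervals $[t_n,T_n]$ have length $O(n^{-4})$, are separated by gaps comparable to $n^{-3}$, and increase to $\ell$. So \eqref{NCC} excludes winding numbers $m\ge2$. An orbit in $\Gamma(1,n)$ is an inscribed convex $n$-gon. If $n$ is bounded, its length is bounded away from $\ell$. Otherwise it is an $n$-loop, its length lies in $[t_n,T_n]$, and hence $n=j$.
\end{proof}

\section{A parametrix by plane waves}\label{parametrix}

\noindent Fix $j\ge j_0$ and $I$ as in Lemma \ref{isolated}. For the orbit of $(s,\alpha)$, let $p_m=X(s_m)$. Let $e_m=(\cos\theta_m,\sin\theta_m)$ be the direction of the $m$th link $p_{m-1}p_m$, and let $L_m$ be the total length of the first $m$ links. A dot denotes $\d/\d\alpha$ at fixed $s$, and we put
\[
J_m=\dot s_m\sin\alpha_m .
\]
Choose a smooth cutoff $\chi(s,\alpha)$, periodic in $s$, equal to $1$ near the curve $\alpha=\omega_{j,1}(q,q)$ and supported in a thin band around it. The links have length comparable to $1/j$, while $T_j-t_j=O(j^{-4})$. After enlarging $j_0$ and shrinking $I$ and the band, we may therefore assume that on the band
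\begin{equation}\label{band}
J_1,\dots,J_{j+1}>0,\qquad L_{j-1}<\inf I,\qquad L_{j+1}>\sup I,
\end{equation}
and that for fixed $s$ each $s_m$ varies by less than $\ell/2$.

\subsection{One wave for each link}
For $1\le m\le j+1$ and $x\in\R^2$, define
\begin{equation}\label{wave}
\begin{gathered}
\Phi_m=L_{m-1}+(x-p_{m-1})\cdot e_m=L_m+(x-p_m)\cdot e_m,\\
W_m(t,x;s)=\frac1{(2\pi)^2}\int_0^\infty\!\!\int e^{i\xi(t-\Phi_m)}\,b_m(s,\alpha,\xi)\,d\alpha\,d\xi .
\end{gathered}
\end{equation}
The $b_m$ are classical symbols in $\xi$ of order $1$, periodic in $s$, supported in the band and vanishing for $\xi\le1$. Whatever they are, $W_m$ solves the wave equation exactly, and it is smooth on $\overline\Omega$ for $t\ll0$.

The first variation formula $\dot L_m=\dot p_m\cdot e_m$ gives
\[
\dot\Phi_m=\dot\theta_m\,(x-p_m)\cdot e_m^\perp .
\]
For $x$ on the line of the $m$th link, define the Jacobi field
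\[
\J_m(x)=-\d_\alpha\bigl[(x-p_m)\cdot e_m^\perp\bigr]=\dot p_m\cdot e_m^\perp+\dot\theta_m\,(x-p_m)\cdot e_m .
\]
It is affine along the line, with slope $\dot\theta_m$. We may replace $p_m$ by $p_{m-1}$ inside the bracket. Since $X'(s_m)\cdot e_m^\perp=\sin\alpha_m$ and $X'(s_{m-1})\cdot e_m^\perp=-\sin\alpha_{m-1}$, we get
\begin{equation}\label{ends}
\J_m(p_{m-1})=-J_{m-1},\qquad\J_m(p_m)=J_m .
\end{equation}
In particular $\dot\theta_m>0$, by \eqref{band} and $J_0=0$. So $\Phi_m$ is stationary in $\alpha$ exactly when $x$ lies on the line of the $m$th link, and there $\ddot\Phi_m=-\dot\theta_m\J_m(x)$. If $\J_m(x)\ne0$, stationary phase \cite[Section 7.7]{H1} shows that this critical point contributes $e^{-i\xi\Phi_m}c$ to $\int e^{-i\xi\Phi_m}b_m\,d\alpha$, where $c$ is a classical symbol and
\begin{equation}\label{sp}
c=\left(\frac{2\pi}\xi\right)^{1/2}\frac{e^{\frac{i\pi}4\sgn(\dot\theta_m\J_m)}}{|\dot\theta_m\J_m|^{1/2}}\;b_m+\cdots .
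\end{equation}
The omitted terms are linear in $b_m$ and its $\alpha$-derivatives at the critical point, and carry further negative powers of $\xi$.

\subsection{Matching on the boundary}
The line of the $m$th link meets $\d\Omega$ only at $p_{m-1}$ and $p_m$. For $x\in\d\Omega$, a partition of unity in $(x,s,\alpha)$ thus splits $W_m$ into an \emph{entry part}, with critical points $x=p_{m-1}$, and an \emph{exit part}, with critical points $x=p_m$. These are singular only at $t=L_{m-1}$ and $t=L_m$, respectively. The same applies to $\d_NW_m$.

\begin{lemm}\label{matching}
One can choose the symbols $b_m$, with principal parts
\begin{equation}\label{bm}
(-i)^{m-1}\,\dot\theta_m^{1/2}\,\xi\,\chi\sin\alpha,
\end{equation}
so that the following hold modulo smooth functions.
\begin{enumerate}
\item[(a)] The entry part of $W_1$ at $x=X(s')$ is the kernel
\[
\frac1{(2\pi)^2}\iint_{|\eta|<\xi}e^{i(\xi t-\eta(s'-s))}\chi\bigl(s,\arccos(\eta/\xi)\bigr)\,d\eta\,d\xi
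\]
of a time invariant pseudodifferential operator $B$ on $\R\times\d\Omega$, cut off near $t=0$, $s'=s$.
\item[(b)] For $1\le m\le j$, the entry part of $W_{m+1}$ cancels the exit part of $W_m$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) For $s'$ near $s$ we have $\Phi_1=(X(s')-X(s))\cdot e_1=(s'-s)\,g(s',s,\alpha)$, where $g$ is smooth and $g(s,s,\alpha)=\cos\alpha$. Substituting $\eta=\xi g$ for $\alpha$ in \eqref{wave} gives a pseudodifferential kernel with the stated phase and with amplitude $b_1/(\xi|\dot g|)$. After the usual removal of $s'$ from the amplitude, the symbol is $b_1/(\xi\sin\alpha)$ at $\cos\alpha=\eta/\xi$, plus lower order terms made from derivatives of $b_1$. We can therefore solve for the homogeneous terms of $b_1$ one at a time and sum them asymptotically. All of them are supported in $\operatorname{supp}\chi$. The first is $\xi\chi\sin\alpha$, which is \eqref{bm} because $\dot\theta_1=1$.

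(b) At $x=X(s')$ both parts have at most one critical point, given by $s_m(s,\alpha)=s'$ modulo $\ell$, and both have the critical value $L_m$. By \eqref{ends} and \eqref{sp}, the sum of their amplitudes is
\[
\left(\frac{2\pi}{\xi J_m}\right)^{1/2}\left(e^{i\pi/4}\,\dot\theta_m^{-1/2}\,b_m+e^{-i\pi/4}\,\dot\theta_{m+1}^{-1/2}\,b_{m+1}\right)+\cdots .
\]
Given $b_m$, we again solve term by term for $b_{m+1}$ so that this vanishes to infinite order. At leading order, $\dot\theta_{m+1}^{-1/2}b_{m+1}=-i\,\dot\theta_m^{-1/2}b_m$, and \eqref{bm} follows by induction.
\end{proof}

\begin{prop}\label{kernel}
There is a classical symbol $k(q,q',\xi)$ of order $3/2$, supported near $q=q'$, with the following property. Put
\[
K_j(t,q,q')=\frac1{(2\pi)^{3/2}}\int_0^\infty e^{i\xi(t-\Psi_j(q,q'))}k(q,q',\xi)\,d\xi .
\]
Then, over $t\in I$, the set $\WF(K-K_j)$ contains no covector \eqref{covector} that has $\tau>0$ and comes from a $j$-loop. On $q=q'$, the principal part of $k$ is
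\begin{equation}\label{k}
2(-i)^je^{i\pi/4}\,\xi^{3/2}\sin\omega_{j,1}\,\sin^{1/2}\omega_{j,2}\left(\frac{\d\omega_{j,1}}{\d q'}\right)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $W=W_1+\dots+W_{j+1}$. By Lemma \ref{matching}, its boundary value is the kernel of $B$, plus the exit part of $W_{j+1}$, plus a smooth function. That exit part is smooth for $t<\sup I$, by \eqref{band}. We apply regularity for the mixed problem, with $s$ as a smooth parameter, to the difference between $W$ and the forward solution whose boundary value is the kernel of $B$. It follows that on $I$ the kernel of $\Lambda B$ is $\d_NW$ modulo $C^\infty$.

By \eqref{band}, only the exit part of $\d_NW_j$ and the entry part of $\d_NW_{j+1}$ are singular on $I$. Their critical value is $L_j=\Psi_j(q,q')$, so stationary phase writes their sum in the form $K_j$. The normal derivative multiplies $b_m$ by $-i\xi\,e_m\cdot N$, and $e_j\cdot N=\sin\alpha_j=-e_{j+1}\cdot N$ at $p_j$. The two leading terms, which cancelled in $W$, are therefore equal in $\d_NW$. By \eqref{sp} and \eqref{bm}, the principal part of $k$ is
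\[
2\,(-i\xi\sin\alpha_j)\cdot\frac{e^{i\pi/4}}{(\xi J_j)^{1/2}}\cdot(-i)^{j-1}\xi\chi\sin\alpha .
\]
Here $\alpha=\omega_{j,1}$, $\alpha_j=\omega_{j,2}$ and $\dot s_j=(\d\omega_{j,1}/\d q')^{-1}$, and $\chi=1$ when $q=q'$. This gives \eqref{k}.

Finally, $K-K_j$ is the kernel of $\Lambda(\mathrm{Id}-B)$ on $I$, modulo $C^\infty$. The symbol of $\mathrm{Id}-B$ vanishes near the initial covector of every $j$-loop with $\tau>0$. The claim about $\WF(K-K_j)$ follows \cite[Theorem 8.2.14]{H1}.
\end{proof}

\section{Computing the wave trace}\label{trace}

\subsection{Reduction to the boundary}
Let $u_n$ be real orthonormal Dirichlet eigenfunctions, and put $v_n=\d_Nu_n$ on $\d\Omega$.

\begin{lemm}\label{rellich}
For $t>0$ the kernel $K$ is real and symmetric in $(q,q')$, and
\begin{equation}\label{reduction}
\frac d{dt}\Tr E(t)=\frac12\int_{\d\Omega}X\cdot N\,K(t,q,q)\,dq .
\end{equation}
\end{lemm}

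\begin{proof}
Let $u$ be the forward solution with boundary value $f\in C_0^\infty(\R\times\d\Omega)$. By Green's formula, $c_n(t)=\int_\Omega uu_n$ satisfies $c_n''+\lambda_n^2c_n=-\int_{\d\Omega}fv_n$. Solve this equation by Duhamel's formula, and take the normal derivative of $u=\sum c_nu_n$ at times after the support of $f$. This gives
\[
K(t,q,q')=-\sum_n\frac{\sin t\lambda_n}{\lambda_n}\,v_n(q)v_n(q'),\qquad t>0 .
\]
After testing in $t$, these series converge with all derivatives up to the boundary, by Weyl's law and elliptic estimates. Next, $(\Delta+\lambda_n^2)(x\cdot\nabla u_n)=-2\lambda_n^2u_n$. Pairing with $u_n$ and using Green's formula gives Rellich's identity $\int_{\d\Omega}X\cdot N\,v_n^2\,dq=2\lambda_n^2$. Both sides of \eqref{reduction} therefore equal $-\sum\lambda_n\sin t\lambda_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $t\in I$, put
\[
R(t,q,q')=K(t,q,q')-2\Re\bigl\{K_j(t,q,q')+K_j(t,q',q)\bigr\}.
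\]
We have subtracted four terms: $K_j$, its transpose, and their conjugates. By \eqref{gen} their wave front sets consist of covectors \eqref{covector}, and the signs of $\tau$ and $\cos\omega_1$ tell the four apart. Transposition reverses an orbit, conjugation changes the sign of $\tau$, and $K$ is invariant under both operations. Proposition \ref{kernel} therefore shows that $\WF(R)$ contains no covector coming from a $j$-loop or its reverse, for either sign of $\tau$.

By Theorem \ref{propagation}, every point of $\WF(R)$ has the form \eqref{covector}, with $\tau\ne0$. The rules for restriction and integration \cite[Section 8.2]{H1} then show that $\int X\cdot N\,R(t,q,q)\,dq$ can be singular at $t$ only if $\WF(R)$ contains such a point with $q=q'$ and $\cos\omega_1=\cos\omega_2$. The corresponding trajectory is periodic and has length $t\in I$. It is not gliding, since $t<\ell$. By Lemma \ref{isolated} it is a $j$-loop or the reverse of one, and these have just been excluded. So the integral is smooth on $I$, and \eqref{reduction} becomes
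\[
\frac d{dt}\Tr E(t)=2\Re\int_{\d\Omega}X\cdot N\,K_j(t,q,q)\,dq+C^\infty(I).
\]
Integrating in $t$ divides the amplitude by $i\xi$. This is \eqref{formula}, with $a^j$ defined by
\[
(-i)^je^{-i\pi/4}\,a^j(q,\xi)=\frac{2}{i\xi}\,k(q,q,\xi)\,X(q)\cdot N(q).
\]
By \eqref{k} the principal part of $a^j$ is $a_0^j$. It is positive, because $X\cdot N>0$ and $\d\omega_{j,1}/\d q'>0$. \qed

\section{The parametrix in the interior}\label{inside}

\noindent We now prove Theorem \ref{interior} by moving the source from the boundary to a point $y\in\Omega$. Given a path from $y$ to $x$ with $j$ reflections, extend its first and last segments to chords. This produces an orbit $s_0<\dots<s_{j+1}$. We say that the path makes \emph{approximately one counterclockwise rotation} if $|s_{j+1}-s_0-\ell|\le\ell/2$. Clockwise paths are defined and treated by reflecting $\Omega$.

\subsection{The eight paths}
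Let $(x,y)\to(q,q)$ with $q\in\d\Omega$. By Lemma \ref{loops}(a) the angles of such orbits stay away from $0$ and $\pi$. Every limit orbit has $q$ on its first and last chords, necessarily as an endpoint. There are thus four cases: $y$ approaches $X(s_0)$ or $X(s_1)$, and $x$ approaches $X(s_{j+1})$ or $X(s_j)$. Between the two passages through $q$, the limit is the unique $n$-loop at $q$, where $n$ is $j+1$, $j$, $j$ or $j-1$ according to the case.

Fix one case and consider the rays from $y$ whose direction $\alpha=\theta_1$ is near the limiting one. We use the notation of Section \ref{parametrix} with $p_0=y$. By transversality, all quantities are smooth in $(y,\alpha)$ for $y$ in a full neighborhood of $q$ in $\R^2$. Suppose first that $y$ approaches $X(s_0)$. At $y=q$ the rays are those of Section \ref{parametrix}, so all $\dot\theta_m$ and $J_m$ with $m\ge1$ are positive. Suppose next that $y$ approaches $X(s_1)$. At $y=q$ the rays are those of Section \ref{parametrix} after one reflection, with the parameter reversed, so $\dot\theta_m<0$ and $J_m<0$ for $m\ge2$. Moreover $\dot\theta_1=1$ and $J_1=|p_1-y|>0$ for $y\in\Omega$.

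These signs persist for $y$ near $q$, and by \eqref{ends} they have two consequences. First, $\J_{j+1}(x)\ne0$ for $x$ near $q$. By the implicit function theorem, the equation $(x-p_{j+1})\cdot e_{j+1}^\perp=0$ then has exactly one solution $\alpha(x,y)$ near the limiting direction, and this solution is smooth. Each case thus gives exactly one path, and compactness of $\d\Omega$ gives $U_j$. Second, the Jacobi field has exactly $n-1$ zeros strictly between $y$ and $x$, one on each link of the loop except the first.

\subsection{Proof of Theorem \ref{interior}}
For small $t$, the kernel of $E(t)$ is the free one,
\[
E(t,x,y)=\frac1{(2\pi)^2}\Re\int_0^\infty\!\!\int_0^{2\pi}e^{i\xi(t-(x-y)\cdot e_1)}\,\xi\,d\alpha\,d\xi .
\]
Work near one of the paths, of length $\Psi$. Take $b_1=\xi\chi(\alpha)$ for large $\xi$, where $\chi=1$ near the initial direction of the path. Choose the support of $\chi$ so small that $L_j<\Psi<L_{j+1}$ on it. Construct $W_2,\dots,W_{j+1}$ as in Lemma \ref{matching}(b), which requires only that $\dot\theta_m$ and $J_m$ be nonzero.

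The difference $E-\frac12\sum W_m$ solves the wave equation and has smooth boundary values up to a time beyond $\Psi$. For small $t>0$ it is microlocally smooth along the path at positive frequency. Regularity propagates along transversally reflected rays \cite[Section 24.2]{H3}, so the same is true at time $\Psi$, when only $W_{j+1}$ is singular at $x$. Negative frequencies follow by conjugation. Hence $E=\Re W_{j+1}$ microlocally near the end of the path.

It remains to follow \eqref{sp} along the path. On the first link, the principal part of $c$ is $e^{i\pi/4}(2\pi\xi)^{1/2}|\J|^{-1/2}$. At each reflection $c$ changes sign, while $|\J|$ is continuous. At each zero of $\J$, the product $\dot\theta\J$ passes from negative to positive, which gives a factor $i$. So at $x$ the principal part is
\[
(-1)^j\,i^{\,n-1}e^{i\pi/4}(2\pi\xi)^{1/2}|\J_{j+1}(x)|^{-1/2}.
\]
Finally, $\nabla_y\Psi=-e_1$, $\nabla_x\Psi=e_{j+1}$ and $\nabla_x\alpha=e_{j+1}^\perp/\J_{j+1}(x)$. Thus $\nabla_x\nabla_y\Psi=-e_{j+1}^\perp\otimes e_1^\perp/\J_{j+1}(x)$, which gives the stated symbol. Its homogeneous terms do not depend on $\chi$, so the local symbols patch together over $U_j$. \qed

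\section{An auxiliary check on the constant}\label{check}

\noindent The unit disk satisfies \eqref{NCC}, since $2n\sin(\pi m/n)\ge4m>2\pi$ for $2\le m\le n/2$. Its $j$-loops have length $L=2j\sin(\pi/j)$, with $\omega_{j,1}=\omega_{j,2}=\pi/j$ and $\d\omega_{j,1}/\d q'=1/(2j)$. The leading term of \eqref{formula} is then
\begin{equation}\label{disk}
\frac2{\sqrt{\pi j}}\sin^{3/2}\frac\pi j\ \Re\left\{(-i)^je^{-i\pi/4}\int_0^\infty e^{i\xi(t-L)}\xi^{1/2}\,d\xi\right\}.
\end{equation}
The distributions $(t-L\pm i0)^{-3/2}$ are linearly independent modulo lower order terms. So no other constant can be correct in \eqref{formula}, as claimed in Remark \ref{constant}.

The following formal computation is independent of our proof. The large zeros $\xi$ of the Bessel function of order $m$ are approximately given by
\[
S(m,\xi):=\sqrt{\xi^2-m^2}-m\arccos(m/\xi)\in\pi\left(\mathbb Z+\tfrac34\right).
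\]
Poisson summation produces the term $\frac1\pi\int\d_\xi S\,e^{2ij(S-3\pi/4)+2\pi im}\,dm$ in the density of the $\lambda_n$. Its phase is stationary at $m=\xi\cos(\pi/j)$, where $\d_\xi S=\sin(\pi/j)$ and $\d_m^2S=1/(\xi\sin(\pi/j))$. Adding the conjugate term and counting both signs of $m$, we get
\[
4\left(\frac{\xi}{\pi j}\right)^{1/2}\sin^{3/2}\frac\pi j\ \cos\left(\xi L-\frac{3\pi j}2+\frac\pi4\right).
\]
This is the classical contribution of the regular $j$-gons to the density of states of the disk \cite{BB,BrBh}. The singular part of its cosine transform at $t=L$ is exactly \eqref{disk}.

\end{document}
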